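\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\begin{document}
\title[Non-symplectic actions in every characteristic]{Non-symplectic actions of order 3\\ on K3 surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify K3 surfaces with a non-symplectic action of $\mu_3$ in every characteristic, allowing rational double points in characteristic $3$. Exactly the $24$ fixed loci known over $\C$ occur, each defines an irreducible family, and three of the families are maximal. We also prove the classification and the irreducibility for $\mu_\ell$, where $\ell$ is any odd prime. In characteristic $\ell$ the surfaces which occur are exactly the supersingular K3 surfaces of Artin invariant at most $22/\ell$. In particular these are unirational.
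\end{abstract}
\maketitle

\section*{Introduction}
A group acts \emph{non-symplectically} on a K3 surface when it does not fix the regular two-forms. The non-symplectic automorphisms of order $3$ of complex K3 surfaces were classified by Artebani and Sarti \cite{AS} (see also Taki \cite{T}). They found $24$ possibilities for the numbers $(n,k)$ of isolated fixed points and fixed curves. They proved that each of them determines the action on cohomology and defines an irreducible family, and that all families lie in the closures of three of them. This was extended to all prime orders in \cite{AST}, and the birational geometry of the $24$ families was studied in \cite{MOT}.

In odd characteristic Jang \cite{J} lifted tame automorphisms to characteristic zero. Achter \cite{Ac} constructed smooth integral moduli spaces and period maps, after inverting some primes, among them $2$ and the order. In characteristic $3$ an automorphism of order $3$ is always symplectic, and the only group scheme of order $3$ which can act non-symplectically is $\mu_3$. It acts only after some $(-2)$-curves have been contracted. Matsumoto \cite{M} studied actions of $\mu_n$ on such surfaces, described their quotients and determined the possible orders. Particular families appear in \cite{RS}, \cite{SZ} and \cite{PS}.

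In this paper we prove the theorem of Artebani and Sarti in all characteristics, including $2$ and $3$. The moduli stack of K3 surfaces with a non-symplectic action of $\mu_3$ is smooth over $\Z$. Over any algebraically closed field the fixed loci which occur are exactly the $24$ in Table \ref{three}. Each of them determines the invariant lattice and defines an irreducible family of dimension $9-n$ (Theorem \ref{main}). The maximal families are those with $(n,k)=(0,1),(0,2),(3,0)$ (Theorem \ref{max}). Theorem \ref{main} covers $\mu_\ell$ for every odd prime $\ell$, which gives $42$ families in each characteristic. We do not treat involutions or composite orders.

In characteristic $3$ all the surfaces are supersingular, and the general one with $k$ fixed curves has Artin invariant $\sigma_0=7-k$. More generally we show that a K3 surface in odd characteristic $p$ has a model with a non-symplectic action of $\mu_p$ if and only if it is supersingular and
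$$p\,\sigma_0\le 22$$
(Theorem \ref{ss}). All these are therefore Zariski surfaces, hence unirational. In odd characteristic, unirationality of supersingular K3 surfaces was proved for $\sigma_0\le2$ \cite{Sh,Og}, for $p=3$, $\sigma_0\le6$ \cite{RS} and for $p=5$, $\sigma_0\le3$ \cite{PS}; see \cite{KS} for the Zariski property. These works do not cover our cases $(p,\sigma_0)=(3,7),(5,4),(7,3)$.

In section 1 we attach to an action a rational surface with a boundary divisor. In section 2 we lift the action to characteristic zero, and we show how to transfer birational models of the quotient from one characteristic to another. Section 3 deals with supersingular surfaces. In sections 4 and 5 we parametrize all the families, first for order $3$ and then for higher orders. The last section describes the moduli space.

\section{Actions and quotients}
Let $\ell$ be an odd prime, $G=\mu_\ell$, and let $\K$ be an algebraically closed field of characteristic $p\ge0$. A \emph{K3 model} is a projective surface $X$ with at most rational double points whose minimal resolution $\tilde X$ is a K3 surface. Let $\omega_X$ generate $H^0(X,K_X)$. We write characters of $G$ as weights in $\Z/\ell$.

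\begin{defin}
A \emph{$G$-surface} is a K3 model with an action of $G$ such that $\omega_X$ has weight $1$. It is \emph{regular} if $X$ is smooth at the fixed points and $X/G$ is smooth at the images of the other points, i.e.\ if the stack $[X/G]$ is smooth.
\end{defin}

Any non-symplectic action has weight $1$ up to an automorphism of $G$. If $p\ne\ell$, a regular $G$-surface is a smooth K3 surface with a non-symplectic automorphism of order $\ell$. If $p=\ell$, the action is given by a vector field $\partial$ with $\partial^p=\partial$ and Lie derivative $\mathcal L_\partial\omega_X=\omega_X$, and the fixed points are the zeros of $\partial$.

Away from the fixed points $q:X\to X/G$ is a $G$-torsor, so its relative dualizing sheaf is equivariantly trivial. Fixed points exist, since $\ell$ does not divide $\chi(\OO_X)=2$. The next lemma is essentially contained in \cite{M}.

\begin{lemma}\label{reg}
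Every $G$-surface is equivariantly birational to a unique regular one, which is a partial resolution of it.
\end{lemma}
\proof
We may assume $p=\ell$. After blowing up fixed singular points repeatedly, $X$ is smooth at its fixed points. The quotient $V$ of the free locus is normal and Gorenstein, and its minimal resolution has relative canonical divisor $-Z$ with $Z\ge0$. Pulling back the torsor gives a Gorenstein surface $X'\to X$. The canonical divisor of its normalization is $-q^*Z$ minus the conductor. It is effective, because $X$ has canonical singularities. Hence $Z=0$, so that $V$ has rational double points, and $X'$ is normal and crepant over $X$. Thus $X'$ is a regular $G$-surface.

Let $X_1,X_2$ be two regular models and $X_3$ the normalized graph of the map between them. It is a K3 model, on which $\partial$ is regular in codimension one and hence everywhere. A curve contracted by $X_3\to X_i$ would lie over a singular point, which is not fixed. Then $X_3/G\to X_i/G$ would be a non-trivial crepant modification of a smooth point, which is impossible.
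\qed\\

Let $X$ be regular. At a fixed point there are local coordinates of weights $i,1-i$. Thus the fixed locus is the disjoint union of a smooth curve $B$ with $k$ components and of $n$ points. The singularities of $X/G$ are toric, and their resolutions do not depend on $p$. Let $Y\to X/G$ be the minimal resolution, and let $K_Y+\Delta$ be the pull-back of $K_{X/G}+(1-\frac1\ell)B$. Then $\Delta$ is a simple normal crossing divisor with coefficients in $(0,1)$, whose support consists of $B$ and the exceptional chains. For $\ell=3$
$$\Delta=\tfrac23B+\tfrac13(E_1+\dots+E_n),$$
where the $E_i$ are $(-3)$-curves and all components are disjoint.

If $\theta$ is a rational two-form on $Y$, the torsor identifies it with $z\,\omega_X$ for a function $z$ of weight $-1$. In local coordinates one finds $\mathrm{div}(z^\ell)=\ell(\mathrm{div}\,\theta+\Delta)$. Hence $K_Y+\Delta\equiv0$, and $X$ is recovered from $(Y,\Delta)$ by contracting the chains and taking the index one cover. Since $h^1(\OO_Y)=0$ and $\Delta\neq0$, the surface $Y$ is rational by Castelnuovo's criterion.

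\begin{rem}\label{fam}
We will produce $G$-surfaces and their families in two ways.
\begin{enumerate}[a)]
\item Let $Y$ be smooth and rational with $K_Y+\Delta\equiv0$. Assume that $\Delta$ has simple normal crossings, and the same weighted dual graph, genera and coefficients as the boundary of some regular $G$-surface. The chains contract to toric singularities, so the index one cover is smooth at its fixed points. It has trivial dualizing sheaf, and $\chi(\OO)=2$ by Riemann--Roch on $Y$. If $p\ne\ell$ it is smooth, hence a K3 surface. If $p=\ell$ it may have worse singularities than rational double points. The construction works in families, where being a K3 model is an open condition.
\item Consider a family of $G$-surfaces which are smooth at their fixed points. The rational double points of the quotients can be resolved simultaneously, locally on the base and after a finite base change \cite{A1}. Pulling back the torsor gives a family of their regular models.
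\end{enumerate}
\end{rem}

The \emph{invariant lattice} $N(X)\subset\Pic X$ consists of the classes of $G$-linearized line bundles. We will use the following form of the complex classification.

\begin{theorem}[\cite{AS}, \cite{AST}]\label{complex}
Over $\C$ the fixed loci of regular $G$-surfaces fall into the $42$ types of Tables \ref{three} and \ref{high}. The type determines $N(X)$, an even hyperbolic lattice of rank $22-(\ell-1)m$ with discriminant group $(\Z/\ell)^a$. At most one fixed curve is not rational, and the sum $g$ of the genera satisfies $2g=m-a$. The surfaces of a given type form an irreducible family of dimension $m-1$. For $\ell=3$ one has $m=10-n$ and $a=n+4-2k$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
$k$&$n$&$(\alpha,\beta,\gamma)$&general $\sigma_0$ for $p=3$\\
\hline
$0$&$3$&--&$7$\\
$1$&$0,\dots,4$&$(n,0,0)$&$6$\\
$2$&$0,\dots,5$&$(n,0,0)$&$5$\\
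$3$&$3,\dots,6$&$(n-3,1,0)$&$4$\\
$4$&$4,\dots,7$&$(n-4,0,1)$&$3$\\
$5$&$7,8$&$(n-7,1,1)$&$2$\\
$6$&$8,9$&$(n-8,0,2)$&$1$
\end{tabular}
\medskip
\caption{The types for $\ell=3$ (see section 4 for $\alpha,\beta,\gamma$)}\label{three}
\end{table}

\section{The fixed locus}
\begin{theorem}\label{smooth}
The stack of flat families of $G$-surfaces is algebraic and smooth over $\Z$.
\end{theorem}
\proof
We have $H^1(\OO_X)=0$ and $H^2(\OO_X)^G=0$, so linearized line bundles extend uniquely to equivariant deformations. Thus the stack has an \'etale cover by the algebraic stacks of polarized $G$-surfaces.

Since $X$ is a local complete intersection and $G$ is linearly reductive, the obstructions to deforming $[X/G]\to BG$ lie in $\Ext^2(\Omega^1_X,\OO_X)^G$, see \cite{Ol}. Here $\Omega^1_X$ is the sheaf of K\"ahler differentials. By Serre duality $\Ext^2(\Omega^1_X,\OO_X)$ is dual to $H^0(\Omega^1_X)$. On a normal local complete intersection $\Omega^1_X$ is torsion free, so $H^0(\Omega^1_X)$ injects in $H^0(\Omega^1_{\tilde X})$. The latter vanishes by the theorem of Rudakov and Shafarevich \cite{RS}.
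\qed\\

The regular $G$-surfaces form an open substack $\M$.

\begin{theorem}\label{fix}
Over any $\K$, the fixed locus of a regular $G$-surface $X$ is of one of the types in Theorem \ref{complex}, and $N(X)$ is the corresponding lattice. If $p\ne\ell$, the type also determines the action on \'etale cohomology with coefficients prime to $p$.
\end{theorem}
\proof
Let $p>0$. By Theorem \ref{smooth}, $X$ lifts to a projective family $\mathcal X$ over the ring $W$ of Witt vectors. The generic fiber is regular, hence smooth. The fixed scheme lies in the smooth locus of $\mathcal X$, so it is smooth and proper over $W$. This gives the first statement. Linearized line bundles on $X$ lift to $\mathcal X$. Those on the geometric generic fiber specialize to $X$, since $[\mathcal X/G]$ is smooth over any finite extension of $W$. The last statement follows from smooth base change.
\qed\\

The same argument shows that the type $\tau$ is locally constant on $\M$. Hence $\M$ is the disjoint union of stacks $\M_\tau$, written $\M_{n,k}$ if $\ell=3$. Each is smooth over $\Z$ of relative dimension $m-1$. Each is connected, since it is flat over $\Z$ with connected generic fiber. It remains to show that every fiber is non-empty and connected.

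For this purpose we call \emph{pair} a smooth projective rational surface $Y$ with an effective $\mathbb Q$-divisor $\Delta\equiv-K_Y$. A \emph{nodal curve} is a $(-2)$-curve disjoint from $\Delta$. By adjunction an irreducible curve of negative square is a component of $\Delta$, a $(-1)$-curve or a nodal curve. If $\chi(x)\geq1$, exactly one of the classes $x$, $K_Y-x$ is effective.

A \emph{similarity} between two pairs, possibly over different fields, is an isometry of Picard lattices which preserves the canonical class, the components of $\Delta$ with their coefficients, and the effectivity of classes with $\chi\ge1$. The following reflection argument is familiar for anticanonical surfaces, see e.g.\ \cite{H}.

\begin{lemma}\label{sim}
Let $(Y,\Delta)$, $(Y',\Delta')$ be similar and let $x$ be the class of a $(-1)$-curve on $Y'$.
\begin{enumerate}[a)]
\item The similarity can be composed with reflections in nodal curves of $Y$ so that $x$ is non-negative on all nodal curves of $Y$.
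\item If $x$ has this property, it is the class of a $(-1)$-curve on $Y$.
\end{enumerate}
\end{lemma}
\proof
Let $\delta$ be a nodal curve. Adding a multiple of $\delta$ to an ample class gives a nef class $H$ with $H\cdot\delta=0$ and $H\cdot K_Y<0$. A class $y$ with $\chi(y)\ge1$ is effective if and only if $H\cdot y\ge0$. Hence the reflection in $\delta$ is a similarity. If $x\cdot\delta<0$, it lowers the degree of the effective class $x$. This proves a).

For b) we may assume that $x$ is not a component of $\Delta$. An effective divisor in the class $x$ on $Y$ has a component $C$ with $x\cdot C<0$. Then $C^2<0$, and $C$ must be a $(-1)$-curve. Its class is effective on $Y'$, so $C-x$ is effective on $Y'$. On the other hand $y=x-C$ is effective on $Y$, with $y^2\ge0$ and $K_Y\cdot y=0$. Thus $y$ is effective on $Y'$ too, and $y=0$.
\qed

\begin{pro}\label{transfer}
The pairs $(Y,\Delta)$, $(Y',\Delta')$ of two regular $G$-surfaces of the same type are similar. For any birational morphism $Y'\to S'$ to a smooth surface there is a birational morphism $Y\to S$ to a smooth surface which has the same exceptional classes under a suitable similarity.
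\end{pro}
\proof
In a smooth family of rational surfaces the Picard lattice is locally constant. So is the effectivity of a class $x$ with $\chi(x)\ge1$, by semicontinuity applied to $x$ and $K_Y-x$. Since $\M_\tau$ is connected, the pairs are similar. By Lemma \ref{sim} we can contract corresponding $(-1)$-curves, and the resulting pairs are again similar. Their nodal curves miss the center of the blow-up, which lies on the boundary, so we can iterate.
\qed

\section{Existence in characteristic $\ell$}
In this section $p=\ell$. We call a K3 surface \emph{supersingular} if its Picard lattice has rank $22$. The discriminant group is then $(\Z/p)^{2\sigma_0}$, where $\sigma_0\geq1$ is the Artin invariant. The surfaces with given $\sigma_0$ depend on $\sigma_0-1$ moduli \cite{A2,Og}.

\begin{pro}\label{artin}
If $X$ is a regular $G$-surface, then $\tilde X$ is supersingular and $2\sigma_0\le m+a$. For general $X$ of its type equality holds, and $X$ has exactly $m$ singular points, all of type $A_{p-1}$.
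\end{pro}
\proof
The map $q$ is a universal homeomorphism onto a rational surface, so $b_2(X)$ is the rank of $N(X)$. Thus the exceptional curves of $\tilde X\to X$ span a root lattice $R$ of rank $(p-1)m$, and $N(X)\oplus R\subset\Pic\tilde X$ has rank $22$.

A singular point of $X$ is a purely inseparable cover of degree $p$ of a smooth point, so its local class group is killed by $p$. Hence the components of $R$ are of type $A_{p-1}$, $E_8$ or, for $p=3$, $E_6$. It follows that $|\det R|$ divides $p^m$, with equality only if $R=A_{p-1}^m$. This gives $2\sigma_0\le m+a$.

For a vector field $v$ on $X$, the function $\omega_X(v,\partial)$ is constant and vanishes at a fixed point. So $v=\phi\partial$ with $\phi\in H^0(\OO_X(B))$, a space of dimension $g+1$. The actions of weight $1$ on $X$ therefore depend on at most $g$ parameters. A K3 surface has countably many models, and their automorphism groups have dimension zero. Hence $m-1\le\sigma_0-1+g$ at each generic point of $\M_\tau\otimes\K$. Since $2g=m-a$, this is the opposite inequality.
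\qed

\begin{theorem}\label{ss}
A K3 surface in odd characteristic $p$ has a model with a non-symplectic action of $\mu_p$ if and only if it is supersingular and $p\,\sigma_0\le22$. In this case it has one of the type with $m=a=\sigma_0$.
\end{theorem}
\proof
We have $a\le m$ and $a\le22-(p-1)m$, so
$$p(m+a)=2\bigl(a+(p-1)m\bigr)-(p-2)(m-a)\le44.$$
By Proposition \ref{artin} the condition is necessary.

Conversely let $\tilde X$ be supersingular with $p\,\sigma_0\le22$, with two-form $\omega$ and Picard lattice $\Lambda$. We follow Ogus's description \cite{Og} of $H=H^2_{\rm crys}(\tilde X/W)$. It is a unimodular lattice between $\Lambda\otimes W$ and $\Lambda^*\otimes W$. Let $V$ be the quadratic space $\Lambda^*/\Lambda$ over $\F_p$. Then $I=H/(\Lambda\otimes W)$ is a totally isotropic subspace of $V\otimes\K$ of dimension $\sigma_0$. It is the kernel of
$$c:V\otimes\K\longrightarrow H/pH=H^2_{\rm dR}(\tilde X),\qquad x\mapsto px.$$
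By Mazur's theorem \cite[Theorem 8.26]{BO}, $[\omega]$ lifts to an element of $H$ whose image under Frobenius lies in $p^2H$. Frobenius acts on $\Lambda$ as multiplication by $p$, so this element lies in $p\Lambda^*\otimes W$. Thus $[\omega]$ is in the image of $c$.

The tables contain a type with $m=a=\sigma_0$. Let $N$ be its lattice and $R=A_{p-1}^{\sigma_0}$. An even hyperbolic $p$-elementary lattice of rank $22$ is determined by its determinant \cite{RS}, so $\Lambda\cong N\oplus R$. We claim that the decomposition can be chosen so that
\begin{equation}\label{transv}
V\otimes\K=I\oplus\bigl((R^*/R)\otimes\K\bigr).
\end{equation}
The space $R^*/R$ has an orthogonal basis of vectors of the same norm. Choose an orthogonal basis of $V$ in which all vectors but the last have that norm. Some $\sigma_0$ of the basis vectors span a complement of $I$. The other $\sigma_0$ do so too, since $I=I^\perp$. One of these two sets avoids the last vector, so it spans a space isometric to $R^*/R$. By Witt's theorem it is the image of $R^*/R$ under an isometry of $V$. This isometry lifts to $\Lambda$ by \cite[Theorem 1.14.2]{N}, because $\Lambda$ is indefinite of rank at least $2\sigma_0+2$. The claim follows.

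Take a vector of positive square in $N$ which is orthogonal to no root outside $R$. After a change of sign and reflections in roots, which preserve \eqref{transv}, it is nef. Then $R$ is spanned by $(-2)$-curves $R_i$, which contract to give a K3 model $X$.

By \eqref{transv} and $pR^*\subset R$, the class $[\omega]$ is a $\K$-linear combination of the classes of the $R_i$. So it vanishes in the cohomology of the de Rham complex with logarithmic poles along $\bigcup R_i$. Since $H^1(\OO_{\tilde X})=0$, this means that $\omega=d\eta$ for a global logarithmic one-form $\eta$. Define $v$ by $\omega(v,\cdot)=\eta$. This is a vector field on the smooth locus of $X$, hence on $X$, and $\mathcal L_v\omega=\omega$.

For vector fields $u$ on $X$ write $\mathcal L_u\omega=\lambda(u)\omega$, so that $\lambda(u^p)=\lambda(u)^p$. The span of $v,v^p,v^{p^2},\dots$ is finite dimensional. It is the sum of a subspace on which $u\mapsto u^p$ is nilpotent and of a subspace generated by fields with $u^p=u$. The form $\lambda$ vanishes on the first one. Hence there is a field $u$ with $u^p=u$ and $\lambda(u)\ne0$, that is, a non-symplectic action of $\mu_p$.

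The regular model is a partial resolution of $X$, so it has $m\le\sigma_0$. Now $2\sigma_0\le m+a\le2m$ gives $m=a=\sigma_0$.
\qed

\begin{cor}
A supersingular K3 surface in odd characteristic $p$ with $p\,\sigma_0\le22$ is a Zariski surface, i.e.\ it is dominated by $\PP^2$ through a purely inseparable map of degree $p$.
\end{cor}
\proof
The rational field $\K(X/G)^{1/p}$ is an extension of $\K(X)$ of degree $p$.
\qed

\section{Examples and projective models}
In this section $\ell=3$ and $p$ is arbitrary. Over $\C$ the following models are variants of those in \cite{AS} and \cite{MOT}.

Let $k\ge1$, let $g=3+k-n$, and take $\alpha,\beta,\gamma$ from Table \ref{three}. A \emph{ruled model} of type $(n,k)$ is a Hirzebruch surface $S$ with a divisor
$$\Delta_S=\tfrac23C+\tfrac13\sum_{i=1}^\alpha F_i+\tfrac23\sum_{i=1}^\beta F'_i+\tfrac23\sum_{i=1}^\gamma F''_i$$
such that:
\begin{enumerate}[$\bullet$]
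\item $C$ is a smooth curve of degree $3$ on the fibers. It is connected of genus $g$ if $k=1$. Otherwise it is the disjoint union of a section $\Gamma$ and of a connected bisection of genus $g$.
\item The $F_i,F_i',F_i''$ are distinct fibers. Each $F_i'$ meets $C$ in three points and each $F_i''$ in two.
\end{enumerate}
Adjunction gives $K_S+\Delta_S\equiv0$. We blow up points where the boundary has multiplicity at least $1$, taking crepant pull-backs, until there are none. Then $F_i$ contributes one $(-3)$-curve to the boundary, however it meets $C$. The fiber $F_i'$ contributes three $(-3)$-curves and one rational component of $B$, and $F_i''$ contributes four and two. We obtain a pair as in Remark \ref{fam} a), of type $(n,k)$. These blow-ups can be made in families, after ordering the points of $C$ on the marked fibers.

If $k\ge2$, then $S=\F_{g+1}$, and the bisection has an equation
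\begin{equation}\label{bis}
y^2+A(t)y+D(t)=0
\end{equation}
with $A,D$ binary forms of degrees $g+1$, $2g+2$.

\begin{rem}\label{plain}
An elementary transformation at a smooth point of $C$ lowers the coefficient of the fiber by $\frac13$. We apply such transformations, at points of $\Gamma$ if $k\ge2$, until no fiber is left in the boundary. The surface then becomes the cyclic triple cover of some $\F_e$ branched along a curve $C_0\equiv-\frac32K$. If $k=1$, then $C_0$ is irreducible, so $e=0$ or $2$. If $k\ge2$, then $e=6$.
\end{rem}

\begin{pro}\label{ruled}
If $k\ge1$, every regular $G$-surface of type $(n,k)$ comes from a ruled model, and $\M_{n,k}\otimes\K$ is non-empty and connected.
\end{pro}
\proof
Ruled models exist over any $\K$. For $k=1$ there are smooth trisections of each genus $g\le4$ on $\F_0$ or $\F_1$. For $k\ge2$ take $A,D$ general among the forms vanishing at $\gamma$ given points. The curve \eqref{bis} is then smooth. It is separable over the line unless $p=2$, $g=0$ and $\gamma=2$, and in that case $\beta=0$. By Remark \ref{fam} this proves existence for $p\neq3$.

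Let $p=3$ and $k\ge2$. Consider $y^2=x^3+P(t)$, with $G$ acting on $x$, where $P$ is a general form of degree $12$ with $\alpha$ double, $\beta$ quadruple and $\gamma$ quintuple roots. The branch curve has the same resolution as over $\C$, where these are the equations of \cite{AS}. So the type is $(n,k)$ provided that the surface is a K3 model. This holds by openness, because in all cases $P$ specializes to $t^5(t-1)^2$. For this form the singular points are of type $E_8$ over $t=0,\infty$ and $A_2$ over $t=\pm1$.

For $p=3$ and $k=1$ start from $z^3=(x^2-1)(t^2-1)$. This is a triple cover of $\PP^1\times\PP^1$ branched along six lines. Its singularities are ten points $A_2$, over the nine nodes and over $x=t=0$. The nodes impose independent conditions on curves of bidegree $(3,3)$, so they can be smoothed independently. Keeping $n\le4$ of them, in such a way that the curve becomes irreducible, gives the type $(n,1)$.

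Now let $(Y,\Delta)$ be the pair of any regular surface of type $(n,k)$. We apply Proposition \ref{transfer} to a complex ruled model and get a morphism $Y\to S$ to a Hirzebruch surface. The image of $\Delta$ consists of $\frac23C$, of $\alpha$ fibers with coefficient $\frac13$ and of $\beta+\gamma$ fibers with coefficient $\frac23$. The curve $C$ has multiplicity at most one at all centers, so it is isomorphic to its strict transform. Thus it is smooth, with the required components.

A fiber with coefficient $\frac23$ cannot meet $C$ in a single point. Indeed three blow-ups would produce a divisor with coefficient $1$, whereas $(Y,\Delta)$ is klt. Since $\Delta$ is effective of multiplicity less than $1$ everywhere, $Y$ is obtained from $S$ as above. The number of vertical components of $B$ is $\beta+2\gamma$, so exactly $\gamma$ of these fibers are tangent to $C$. Hence $S$ is a ruled model.

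It remains to connect the models. If $k=1$, then $K_S\cdot C<0$ gives $h^1(\OO_S(C))=0$. So $(S,C)$ deforms to a curve in a fixed linear system on $\F_0$ or $\F_1$, and the marked fibers are arbitrary. If $k\ge2$, we place the $\gamma\le2$ fibers $F_i''$ at $t=0,\infty$, and translate $y$ so that the tangency points have $y=0$. The tangency conditions become the vanishing of $A$ and $D$ there, which is linear. In both cases the parameter space is irreducible and the K3 models form an open subset.
\qed

\begin{pro}\label{iso}
Every regular $G$-surface of type $(3,0)$ is the regular model of a double plane
$$w^2+f_3(x_0,x_1,x_2)\,w+f_6(x_0,x_1,x_2)=0$$
which is smooth at its fixed points. Here $x_i$ has weight $i$, and $w,f_3,f_6$ have weights $2,2,1$. The stack $\M_{3,0}\otimes\K$ is non-empty and connected.
\end{pro}
\proof
We first show that
\begin{equation}\label{sext}
w^2=f=x_0^5x_1+x_1^5x_2+x_2^5x_0
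\end{equation}
is a K3 model for every $p$. The partial derivatives of $f$ have no common zero on the coordinate lines, so the surface is smooth there. The ratios of the three monomials of $f$ define an isogeny of tori of degree $21$. In the torus the sextic is the preimage of a line minus three points, hence it is smooth if $p\ne3,7$. If $p=3$ or $7$, it is \'etale over a curve $z^p=\phi$, where $d\log\phi$ is a non-zero logarithmic form on the line with at most three poles. The zeros of such a form are simple, so the singularities are of type $A_{p-1}$. If $p=2$, then $df$ vanishes at the $21$ points where the monomials are equal. These zeros are simple since $c_2(\Omega^1_{\PP^2}(6))=21$, so they give singularities of type $A_1$. The fixed points are the three points $P_i$ over the coordinate points, so the type is $(3,0)$.

We take indices modulo $3$. On the complex surface \eqref{sext} the curve $x_i=0$ has multiplicities $2,0,1$ at $P_{i-1},P_i,P_{i+1}$. These curves give three disjoint $(-1)$-curves $e_i$ on the resolved quotient, and the divisors $3e_i+2E_{i-1}+E_{i+1}$ are linearly equivalent.

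Let $X$ be any regular surface of type $(3,0)$. The three classes $e_i$ have the same intersection number with each nodal curve of its pair. By Proposition \ref{transfer} and Lemma \ref{sim} we can assume that they are all $(-1)$-curves. Their preimages on $X$ are linearly equivalent invariant Cartier divisors of square $2$, without common points. Let $x_i$ be their equations. The function $x_{i-1}/x_i$ is a local coordinate at $P_i$, so it has weight $2$, and we can give $x_i$ weight $i$.

The Stein factorization of $(x_0:x_1:x_2)$ is a flat double cover of $\PP^2$ with trivial dualizing sheaf. Hence it has an equation as in the statement with $w$ semi-invariant, and the weight of $w$ is determined by that of $\omega_X$. The fiber of $X$ over the $i$-th coordinate point is supported at $P_i$, so the double plane is smooth at its fixed points. Such equations form an open subset of a vector space, and we conclude by Remark \ref{fam} b).
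\qed

\section{Higher orders}
Let $\ell\ge5$. All types but one come from a rational surface $Y_0$ with a genus one fibration, by a cyclic base change of degree $\ell$ branched at two fibers $F_0,F_\infty$. Their Kodaira types are given in Table \ref{high}, where ${}_\ell I_0$ denotes a smooth fiber of multiplicity $\ell$.

\begin{table}[ht]
\begin{tabular}{c|c|c||c|c|c}
$\ell$&$(m,a)$&$F_0,\ F_\infty$&$\ell$&$(m,a)$&$F_0,\ F_\infty$\\
\hline
$5$&$(5,1)$&--&$7$&$(2,0)$&$I_0,\ II^*$\\
&$(4,2)$&$I_0,\ IV^*$&&$(2,2)$&${}_7I_0,\ II^*$\\
&$(4,4)$&${}_5I_0,\ IV^*$&&$(1,1)$&$I_1,\ II^*$\\
&$(3,1)$&$I_0,\ III^*$&$11$&$(2,0)$&$I_0,\ II^*$\\
&$(3,3)$&${}_5I_0,\ III^*$&&$(2,2)$&${}_{11}I_0,\ II^*$\\
&$(2,2)$&$I_1,\ III^*$&&$(1,1)$&$I_1,\ II^*$\\
&$(1,1)$&$I_2,\ III^*$&$13$&$(1,1)$&$II,\ III^*$\\
$7$&$(3,1)$&$I_0,\ III^*$&$17$&$(1,1)$&$III,\ IV^*$\\
&$(3,3)$&${}_7I_0,\ III^*$&$19$&$(1,1)$&$II,\ III^*$
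\end{tabular}
\medskip
\caption{The types for $\ell\ge5$}\label{high}
\end{table}

We construct $Y_0$ from a Weierstrass cubic $\bar T$, possibly singular, with flex $O$ and flex tangent $L_0$. Let $s=6,7,8$ for $F_\infty$ of type $IV^*,III^*,II^*$. Blowing up $s$ times at $O$ along $\bar T$ gives $(-2)$-curves forming a diagram $E_s$, one of which is the transform of $L_0$.
\begin{enumerate}[(A)]
\item If $F_0$ is not multiple, we resolve the pencil spanned by $\bar T$ and $2L_0+L$, where $L$ is a line. Here $O\notin L$ for $s=6$, $O\in L\ne L_0$ for $s=7$, and $L=L_0$ for $s=8$. The cubic is smooth for $I_0$, nodal for $I_1,I_2$ and cuspidal for $II,III$. The line $L$ meets it with multiplicity $2$ at the singular point for $I_2,III$, and avoids that point otherwise.
\item If $F_0$ is multiple, we take $\bar T$ smooth and blow up $9-s$ further points on it, whose sum has order $\ell$. Then $|-\ell K|$ is a genus one fibration. For general points the fiber containing $E_s$ has the required type.
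\end{enumerate}
Over $\C$ each base change is an elliptic surface over $\PP^1$ without multiple fibers and with Euler number $24$, hence a K3 surface. It has $m=12-e(F_0)-e(F_\infty)$, and it has a fixed elliptic curve exactly when $F_0$ is of type $I_0$. Thus its type is the one in the table.

\begin{pro}\label{higher}
For $\ell\ge5$ every $\M_\tau\otimes\K$ is non-empty and connected.
\end{pro}
\proof
For the type $(m,a)=(5,1)$ the fixed curve $B$ has genus $2$, so $|B|$ has no base points. As in Proposition \ref{iso} we get a double plane
$$w^2+f_3(x_0,x_1)\,w+f_6(x_0,x_1)+x_2^5f_1(x_0,x_1)=0,$$
with $G$ acting on $x_2$. Since it is a K3 model we have $f_1\ne0$, so it is smooth at its fixed points. The general such surface is smooth if $p\ne5$ and has five points $A_4$ if $p=5$. We conclude by Remark \ref{fam} b).

The other types exist for $p\ne\ell$ by Remark \ref{fam} a), applied after the same blow-ups of $Y_0$ as over $\C$. For $p=\ell$, those with $m=a$ exist by Theorem \ref{ss}. In the remaining ones $F_0$ is of type $I_0$, and we take
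$$y^2=x^3+x+t^2,\qquad y^2=x^3+tx+1,\qquad y^2=x^3+x+t.$$
Their singular fibers over the affine line are of type $I_1$, so the cover has only singularities $A_{p-1}$.

Now take any regular surface of one of these types. Proposition \ref{transfer} gives morphisms $Y\to Y_0\to\PP^2$ with the same classes as in the complex model. In particular $Y_0$ contains $F_\infty$, with the diagram $E_s$ lying over a line $L_0$ and a point $O\in L_0$.

In case (A) put $T=F_0$. In case (B) we have $F_\infty\sim-\ell K$, and we take any $T\in|-K|$, which exists by Riemann--Roch. In both cases $T$ is disjoint from $F_\infty$. Indeed in case (B) it is orthogonal to all components of $F_\infty$ and cannot contain the whole of $F_\infty$. Hence the image $\bar T$ of $T$ is a cubic which meets $L_0$ only at $O$ and is smooth there. So it is a Weierstrass cubic.

In case (A) the image of $F_\infty$ is $2L_0+L$, with $L$ in the required position with respect to $O$. In the complex model, the singular points of $F_0$ and the points of $F_0$ in their first neighborhood give components of $\Delta$. The classes of these components tell which centers are infinitely near to each other, so $F_0$ has the Kodaira type in the table. Thus the surface comes from construction (A). Its parameter space is irreducible: a nodal cubic can be written $y^2+a_1xy=x^3+a_2x^2$ and a cuspidal one $y^2=x^3$, and then the conditions on $L$ are linear or open.

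In case (B) the sheaf $\OO_T(\ell T)$ is trivial. The sheaf $\OO_T(T)$ is not, since otherwise $|-K|$ would be a pencil, with a member meeting $F_\infty$. Let $\mathcal P$ parametrize a Weierstrass cubic followed by $9-s$ successive points on its anticanonical transforms. It is flat over the space of Weierstrass equations, with irreducible fibers. So the locus of singular cubics is an irreducible divisor in $\mathcal P$.

The triviality of $\OO_T(\ell T)$ is locally one equation on $\mathcal P$, because $\Pic T$ is smooth of dimension one. This equation fails for a nodal cubic with general points. Hence our surface deforms, with the pencil $|-\ell K|$ and its member $F_\infty$, to one with $\bar T$ smooth. These are parametrized by an open subset of the $(8-s)$-th power of the universal curve over the moduli space of elliptic curves with a point of exact order $\ell$. This moduli space is irreducible in all characteristics, by Igusa's theorem when $p=\ell$ \cite[Chapters 10 and 12]{KM}. In both cases we conclude by Remark \ref{fam} a).
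\qed

\section{The moduli space}
\begin{theorem}\label{main}
Let $\ell$ be an odd prime. The stack of regular $\mu_\ell$-surfaces is smooth over $\Z$. Its connected components are the stacks $\M_\tau$, where $\tau$ runs over the types in Tables \ref{three} and \ref{high}. For every algebraically closed field $\K$, the stack $\M_\tau\otimes\K$ is non-empty and irreducible of dimension $m-1$. Its members have the same fixed locus and invariant lattice as over $\C$.
\end{theorem}
\proof
By Propositions \ref{ruled}, \ref{iso} and \ref{higher}, $\M_\tau\otimes\K$ is non-empty and connected. It is smooth by Theorem \ref{smooth}, hence irreducible. The rest was proved in section 2.
\qed\\

We define the type of any $G$-surface as that of its regular model. We say that $\M_{\tau'}$ \emph{lies in the closure} of $\M_\tau$ over $\K$ if every surface of type $\tau'$ is equivariantly birational to a $G$-surface which deforms to surfaces of type $\tau$. This is the algebraic counterpart of the relation considered in \cite{AS}.

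\begin{theorem}\label{max}
Let $\ell=3$. Over every algebraically closed field, each $\M_{n,k}$ lies in the closure of one of
$$\M_{0,1},\qquad\M_{0,2},\qquad\M_{3,0},$$
and none of these three lies in the closure of another family.
\end{theorem}
\proof
Let $k\ge1$. The triple cover in Remark \ref{plain} is normal, has trivial dualizing sheaf and is birational to a K3 surface, so it is a K3 model. The general member of $|C_0|$ is smooth. It is connected if $k=1$, and it is the union of the negative section of $\F_6$ and a bisection if $k\ge2$. Hence $\M_{n,k}$ lies in the closure of $\M_{0,1}$ or of $\M_{0,2}$.

If a $G$-surface has a fixed singular point, blowing it up gives an effective class of square $-2$ in the invariant lattice of the regular model. By Theorem \ref{fix} and \cite{AS}, the lattices of the types $(0,1)$ and $(3,0)$ are $U(3)$ and $U(3)\oplus E_6^*(3)$. All squares in them are $0$ or $2$ modulo $6$. So every $G$-surface of these types is smooth at its fixed points, and by Remark \ref{fam} b) its small deformations have the same type.

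For the type $(0,2)$ the lattice is $U$. The only possible fixed singular point is therefore the point $uv=w^2$ obtained by contracting the fixed rational curve, and $u,v,w$ have weight $1$. Its first order deformations are spanned by $1$ and, if $p=2$, by $w$. Neither has the weight $2$ of the equation. Thus all equivariant deformations are trivial near this point, and blowing it up in the family shows again that the type is constant.
\qed

\begin{thebibliography}{99}
\bibitem{Ac} J. Achter. \emph{Arithmetic occult period maps}. Algebr. Geom., 7 (2020), 581--606.

\bibitem{AS} M. Artebani, A. Sarti. \emph{Non-symplectic automorphisms of order 3 on K3 surfaces}. Math. Ann., 342 (2008), 903--921.

\bibitem{AST} M. Artebani, A. Sarti, S. Taki. \emph{K3 surfaces with non-symplectic automorphisms of prime order}. Math. Z., 268 (2011), 507--533.

\bibitem{A1} M. Artin. \emph{Algebraic construction of Brieskorn's resolutions}. J. Algebra, 29 (1974), 330--348.

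\bibitem{A2} M. Artin. \emph{Supersingular K3 surfaces}. Ann. Sci. \'Ecole Norm. Sup., 7 (1974), 543--567.

\bibitem{BO} P. Berthelot, A. Ogus. Notes on crystalline cohomology. Princeton University Press, 1978.

\bibitem{H} B. Harbourne. \emph{Blowings-up of $\PP^2$ and their blowings-down}. Duke Math. J., 52 (1985), 129--148.

\bibitem{J} J. Jang. \emph{A lifting of an automorphism of a K3 surface over odd characteristic}. arXiv:1407.5708.

\bibitem{KS} T. Katsura, M. Sch\"utt. \emph{Zariski K3 surfaces}. Rev. Mat. Iberoam., 36 (2020), 869--894.

\bibitem{KM} N. Katz, B. Mazur. Arithmetic moduli of elliptic curves. Princeton University Press, 1985.

\bibitem{MOT} S. Ma, H. Ohashi, S. Taki. \emph{Rationality of the moduli spaces of Eisenstein K3 surfaces}. Trans. Amer. Math. Soc., 367 (2015), 8643--8679.

\bibitem{M} Y. Matsumoto. \emph{$\mu_n$-actions on K3 surfaces in positive characteristic}. Nagoya Math. J., 249 (2023), 11--49.

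\bibitem{N} V.V. Nikulin. \emph{Integral symmetric bilinear forms and some of their applications}. Math. USSR Izv., 14 (1980), 103--167.

\bibitem{Og} A. Ogus. \emph{Supersingular K3 crystals}. Ast\'erisque, 64 (1979), 3--86.

\bibitem{Ol} M. Olsson. \emph{Deformation theory of representable morphisms of algebraic stacks}. Math. Z., 253 (2006), 25--62.

\bibitem{PS} D.T. Pho, I. Shimada. \emph{Unirationality of certain supersingular K3 surfaces in characteristic 5}. Manuscripta Math., 121 (2006), 425--435.

\bibitem{RS} A.N. Rudakov, I.R. Shafarevich. \emph{Surfaces of type K3 over fields of finite characteristic}. J. Soviet Math., 22 (1983), 1476--1533.

\bibitem{SZ} I. Shimada, D.-Q. Zhang. \emph{K3 surfaces with ten cusps}. Contemp. Math., 422 (2007), 187--211.

\bibitem{Sh} T. Shioda. \emph{Some results on unirationality of algebraic surfaces}. Math. Ann., 230 (1977), 153--168.

\bibitem{T} S. Taki. \emph{Classification of non-symplectic automorphisms of order 3 on K3 surfaces}. Math. Nachr., 284 (2011), 124--135.
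\end{thebibliography}
\end{document}
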